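\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\tr{{\rm Tr}}
\def\ad{{\rm ad}\,}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\fe{{\mathfrak e}}
\def\ex{{\bf e}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\SL{{\rm SL}_2(\Z)}
\def\GL{{\rm GL}_2(\Z)}
\def\Sp{{\rm Sp}_4(\Z)}
\def\pf{\noindent{\bf Proof:\ }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand\theintrothm{\Alph{introthm}}

\title{Second quantized Mathieu Moonshine and the\\ structure constants of Borcherds' Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the elliptic genera of the hyperk\"ahler manifolds of type $K3^{[r]}$ can be computed from the bracket of Borcherds' Lie algebra of physical states. The sum of the squares of the structure constants attached to two roots is, up to sign, a Fourier coefficient of the reciprocal of the Igusa cusp form. For $g\in M_{23}$ of squarefree order, the Lie algebras obtained by twisting the Leech lattice with $g$ give in the same way the second quantized twining genus of Mathieu Moonshine, with a restriction on the coefficients for order~$23$. Both results come from a general theorem which assembles structure constants into Siegel modular forms.
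\end{abstract}

\section{Introduction}

Let $\g=\bigoplus_\alpha\g_\alpha$ be a complex Lie algebra graded by a lattice. We assume that the root spaces are finite-dimensional and that $\g$ has a non-degenerate invariant form which induces the inner product of the lattice. The \emph{Killing number} of two lattice vectors $\alpha$, $\beta$ is
\begin{equation}\label{killing}
\kappa(\alpha,\beta):=\sum_i\tr\bigl(\ad u^i\circ\ad u_i\mid\g_\beta\bigr),
\end{equation}
where $\{u_i\}$ and $\{u^i\}$ are dual bases of $\g_\alpha$ and $\g_{-\alpha}$. Up to sign, this is the sum of the squares of the structure constants of the bracket $\g_\alpha\times\g_\beta\to\g_{\alpha+\beta}$. The basic example for us is the Lie algebra of physical states of an even lattice of rank $26$. For the lattice $I\!I_{25,1}$ it is the fake monster Lie algebra, which Borcherds studied together with its twists by isometries of the Leech lattice $\Lambda$ in his work on monstrous moonshine~\cite{Bo1}.

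\medskip

Our purpose is to compute these numbers and to identify them with the coefficients of Mathieu Moonshine~\cite{EOT}. For $g\in M_{24}$ let $e(g)$ be the number of its fixed points on $24$ letters, let $\eta_g$ be its eta product~\cite{Ma}, and let
$$\phi_g=\frac{e(g)}{12}\,\phi_{0,1}+f_g\,\phi_{-2,1}=\sum_{n,\,l}c_g(4n-l^2)\,q^ny^l$$
be its twining genus. Cheng~\cite{Ch} introduced the product
\begin{equation}\label{product}
\Phi_g:=p\,y^{-1}q\prod_{(m,l,n)>0}\exp\Bigl(-\sum_{s\geq1}\frac1s\,c_{g^s}(4mn-l^2)\,(p^my^lq^n)^s\Bigr),
\end{equation}
in which $(m,l,n)>0$ means $m,n\geq0$, and $l>0$ if $m=n=0$. We expand its reciprocal as a Laurent series in $p/y$, $q/y$ and $y$:
$$\frac1{\Phi_g}=\sum_{m,\,l,\,n}A_g(m,l,n)\,p^my^lq^n.$$
The series $p\,\eta_g\,\phi_{-2,1}/\Phi_g$ is the \emph{second quantized twining genus}. For $g=1$, the product is Igusa's cusp form $\chi_{10}$~\cite{GN}, and the coefficient of $p^r$ in this series is the elliptic genus of $K3^{[r]}$ \cite{DMVV,BL}. H\"ohn and Mason~\cite{HM} showed for several classes $g$ that the coefficient of $p^2$ is the equivariant elliptic genus of a symplectic automorphism of a manifold of type $K3^{[2]}$. They were led to this by the analogy with the monster Lie algebra and with the eta products $\eta_g$.

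Given two vectors $\alpha$ and $\beta$, we always write
\begin{equation}\label{mln}
m=-\tfrac12(\alpha,\alpha),\qquad l=-(\alpha,\beta),\qquad n=-\tfrac12(\beta,\beta).
\end{equation}

\begin{introthm}\label{thmA}
Let $L$ be an even lattice of rank $26$ and arbitrary signature. In its Lie algebra of physical states one has
$$\kappa(\alpha,\beta)=A_1(m,l,n)$$
for all linearly independent $\alpha$, $\beta\in L$.
\end{introthm}

Every triple $(m,l,n)$ occurs for $L=I\!I_{21,5}$. The root multiplicities of this Lie algebra are the Euler numbers of the manifolds $K3^{[r]}$. Theorem~\ref{thmA} says that its bracket gives their elliptic genera.

\smallskip

Now let $g\in M_{23}$ have squarefree order $N$ and $2k$ cycles. Thus $N$ is one of $1$, $2$, $3$, $5$, $6$, $7$, $11$, $14$, $15$, $23$, and $k$ is respectively $12$, $8$, $6$, $4$, $4$, $3$, $2$, $2$, $2$, $1$. Let $L$ be an even lattice of rank $2k+2$ which has the same discriminant form as $\Lambda^g\oplus I\!I_{1,1}(N)$. Glueing $L$ to the cyclic orbifold of the coinvariant lattice $\Lambda_g$ produces a Lie algebra of physical states $\g(g,L)$ with root lattice $R=L^*(N)$. M\"oller~\cite{Moe} proved that for $L=\Lambda^g\oplus I\!I_{1,1}(N)$ it is Borcherds' $g$-twisted fake monster Lie algebra. We call two linearly independent vectors of $R$ \emph{generic} if they generate a subgroup $(\Z/N\Z)^2$ of $R/NR^*$. Our main result is:

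\begin{introthm}\label{thmB}
Let $\alpha$, $\beta\in R$ be generic. In the Lie algebra $\g(g,L)$ one has
$$\kappa(\alpha,\beta)=A_g(m,l,n)$$
in each of the following cases:
\begin{itemize}\itemsep0em
\item[(a)] $N\leq7$;
\item[(b)] $N=11$, $14$ or $15$, and $(m,l,n)\neq(0,0,0)$;
\item[(c)] $N=23$, and the binary form $[m,l,n]$ is not positive semi-definite.
\end{itemize}
\end{introthm}

If $L$ is Lorentzian, the form $[m,l,n]$ is never positive semi-definite, so the formula holds for all generic pairs in all ten of Borcherds' Lie algebras. The remaining coefficients need other signatures. For $N\leq7$, a single lattice $L$ realizes every triple $(m,l,n)$. The Killing numbers of non-generic pairs are given in Theorem~\ref{lift}.

\smallskip

We deduce both theorems from a statement about vertex operator algebras.

\begin{introthm}\label{thmC}
Let $W$ be a vertex operator algebra of central charge $c$ which satisfies conditions (i)--(iii) of Section~\ref{physical}. An example is the cyclic orbifold of $\Lambda_g$ for any $g\in{\rm Co}_0$ with $\Lambda^g\neq0$. Then the generating series $K$ of the Killing numbers attached to $W$ is a meromorphic Siegel modular form of degree $2$ and weight $c/2-10$ for the Weil representation. Its poles lie on the $\Sp$-translates of the diagonal $z=0$, and
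$$K\begin{pmatrix}\sigma&z\\ z&\tau\end{pmatrix}=\frac{\mu(\sigma)\otimes\mu(\tau)}{(2\pi iz)^2}+O(1),$$
where $\mu$ is the generating series of the root multiplicities.
\end{introthm}

The closest earlier results belong to string theory. The two-loop measure of the bosonic string is given by $1/\chi_{10}$ \cite{BKMP,Moo}, and Gaiotto~\cite{Ga} used string webs to connect this fact with the counting of dyons. Dabholkar and Gaiotto~\cite{DG} carried out the analogous calculation for $N=2$. A sum of the shape~(\ref{liftdef}) below was proposed for $N=2$, $3$, $5$, $7$ by Bossard, Cosnier-Horeau and Pioline~\cite{BCP}. A Killing number is the value of a two-loop graph, so these calculations make our results plausible, but we do not use them. Our Lemma~\ref{sym}~(b) has the form of Sen's wall-crossing formula~\cite{Se}. The idea of characterizing $1/\Phi_g$ by its poles is due to Paquette, Volpato and Zimet~\cite{PVZ}. The modularity of $\Phi_g$ was studied by Raum~\cite{Ra}, by Persson and Volpato~\cite{PV}, and by Wang and Williams~\cite{WW}, who also computed its divisor. Note that $\Phi_g$ does not appear here as a denominator function, which is its role in \cite{GN,Ch}.

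The Lie algebras $\g(g,L)$ are built from the Leech lattice alone, and their root multiplicities are given by $1/\eta_g$. Theorem~\ref{thmB} therefore ties the eta products of~\cite{Ma} and the twining genera of Mathieu Moonshine to one algebraic object. It does not construct an $M_{24}$-module, and it does not treat the orders $4$ and $8$ or the classes outside $M_{23}$.

\medskip

Section~\ref{background} collects what we need about modular forms and physical states. In Section~\ref{symmetries} we derive two symmetries of the Killing numbers from the axioms of a Lie algebra. In Section~\ref{jacobi} we express them through two-point functions on a torus and obtain their behaviour under $\SL$. Theorems~\ref{thmC} and~\ref{thmA} are proved in Section~\ref{siegel}. Section~\ref{poles} locates the poles of $1/\Phi_g$, and Section~\ref{twisted} contains the proof of Theorem~\ref{thmB}. The last section returns to hyperk\"ahler manifolds.

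\section{Background}\label{background}

\subsection{Modular forms}

We write $\ex(x)=e^{2\pi ix}$. For a point $Z=\left(\begin{smallmatrix}\sigma&z\\ z&\tau\end{smallmatrix}\right)$ of the Siegel upper half space we put $p=\ex(\sigma)$, $y=\ex(z)$, $q=\ex(\tau)$ and $t=2\pi iz$. The form $\chi_{10}$ vanishes to order two on the $\Sp$-translates of $z=0$ and nowhere else. It equals $py^{-1}q$ times a power series in $p/y$, $q/y$, $y$ with constant term $1$. Quotients of holomorphic forms by $\chi_{10}$ are always expanded in the region where these three variables are small.

Let $(D,Q)$ be a finite quadratic space, $Q:D\to\Q/\Z$, of even signature $c$ modulo $8$. We denote the Weil representations of $\SL$ on $\C[D]$ and of $\Sp$ on $\C[D^2]$ by $\rho_1$ and $\rho_2$. They have the following standard properties.
\begin{itemize}\itemsep0em
\item Translation by $B$ multiplies $\fe_{\delta,\epsilon}$ by $\ex\bigl(Q(\delta)B_{11}+(\delta,\epsilon)B_{12}+Q(\epsilon)B_{22}\bigr)$.
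\item A matrix $U\in\GL$ acts by its natural permutation of $D^2$, multiplied by $\det(U)^{c/2}$.
\item The restriction of $\rho_2$ to $\SL\times\SL$ is $\rho_1\otimes\rho_1$, and
$$\rho_1(S)\fe_\delta=\ex(-c/8)\,|D|^{-1/2}\sum_\epsilon\ex\bigl(-(\delta,\epsilon)\bigr)\fe_\epsilon.$$
\item If $D$ has squarefree level $N$, then $\rho_2$ is the tensor product, over the primes $\nu\mid N$, of the representations of ${\rm Sp}_4({\bf F}_\nu)$ attached to the $\nu$-parts of $D$.
\end{itemize}
An \emph{exponent} is a tuple $(\delta,\epsilon;m,l,n)\in D^2\times\Q^3$ with $m\equiv Q(\delta)$, $l\equiv(\delta,\epsilon)$ and $n\equiv Q(\epsilon)$ modulo $\Z$. The group $\GL$ acts on exponents by changing the pair $(\delta,\epsilon)$ and the binary form $[m,l,n]$ simultaneously.

\begin{thm}[Bruinier and Westerholt-Raum \cite{BR}]\label{BR}
Let $\Theta=\sum_{m\geq0}\Theta_mp^m$ be a formal series of holomorphic Jacobi forms $\Theta_m$ of index $m$, type $\rho_2$ and a fixed weight $w\equiv c/2\pmod 2$. Suppose that the Fourier coefficients of $\Theta$ are invariant under the action of $\GL$ on exponents. Then $\Theta$ converges to a Siegel modular form of weight $w$ and type $\rho_2$.
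\end{thm}

A \emph{quasimodular form} will be a polynomial in $E_2$ whose coefficients are weakly holomorphic modular forms, either scalar or of type $\rho_1$. Put $\vartheta=q\,d/dq$ and $\partial=12\,\partial/\partial E_2$. If $F$ is quasimodular of weight $w$, then
\begin{equation}\label{sl2}
\partial\,\vartheta^jF=\vartheta^j\partial F+j(w+j-1)\,\vartheta^{j-1}F.
\end{equation}
A Laurent series $\psi=\sum_j\psi_jt^j$ is \emph{Jacobi-like} of weight $w$ and index $m$ if $\psi_j$ is quasimodular of weight $w+j$ and $\partial\psi=mt^2\psi$. This says that the coefficients of $\exp(-mE_2t^2/12)\,\psi$ are modular. For a convergent series it is therefore equivalent to the transformation law of a Jacobi form under $\SL$. Weights and indices add under multiplication.

\subsection{Lie algebras of physical states}\label{physical}

Let $W$ be a vertex operator algebra with the following properties:
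\begin{itemize}\itemsep0em
\item[(i)] $W$ is strongly rational, its central charge $c$ is an even integer $\leq22$, and its weight one space is zero;
\item[(ii)] every irreducible $W$-module is a simple current;
\item[(iii)] the irreducible modules are unitary as Virasoro modules, and those other than $W$ have positive conformal weight.
\end{itemize}
We allow $W=\C$. The irreducible modules $W^\delta$ are indexed by a finite quadratic space $(D,Q)$ of signature $c$ modulo $8$, where $Q(\delta)$ is the conformal weight modulo $\Z$ \cite{EMS}. As usual, $o(v)$ is the weight-preserving mode of $v$, and $Y[v,t]=Y(e^{tL_0}v,e^t-1)$ is Zhu's vertex operator, with grading operator $L[0]$.

\begin{thm}[Zhu \cite{Zh}; van Ekeren, M\"oller and Scheithauer \cite{EMS}]\label{zhu}
If $v\in W$ has $L[0]$-weight $j$, then $\eta^c\sum_\delta\tr\bigl(o(v)q^{L_0-c/24}\mid W^\delta\bigr)\fe_\delta$ is a modular form of weight $j+c/2$ and type $\rho_1$.
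\end{thm}

Fix a non-degenerate complex quadratic space $\h$ of dimension $d=26-c\geq4$, and let $\pi_\alpha$ be the Heisenberg module of momentum $\alpha\in\h$. A \emph{charge} is a pair $\ba=(\alpha,\delta)\in\h\times D$ with $\frac12(\alpha,\alpha)+Q(\delta)\equiv0$ modulo $\Z$. A \emph{lattice of charges} is a finitely generated subgroup $M\subseteq\h\times D$ which consists of charges and projects injectively to $\h$. The space
$$V=\bigoplus_{\ba\in M}V^{\ba},\qquad V^{\ba}=W^\delta\otimes\pi_\alpha,$$
is then a conformal vertex algebra of central charge $26$ with a non-degenerate invariant form. Indeed, $\bigoplus W^\delta$ and $\bigoplus\pi_\alpha$ are abelian intertwining algebras, and the quadratic form of their tensor product vanishes on $M$ (see \cite{DL,EMS,Moe}). This structure is unique up to rescaling the summands.

Let ${\cal P}^{\ba}\subseteq V^{\ba}$ be the space of primary vectors of weight $1$. The spaces ${\cal P}^{\ba}$ and ${\cal P}^{-\ba}$ are paired by $u_1v=(u,v){\bf 1}$. Dividing by the radical, one obtains the \emph{Lie algebra of physical states} $\g=\bigoplus_{\ba}\g_{\ba}$ with bracket $[u,v]=u_0v$ and a non-degenerate symmetric invariant form~\cite{Bo1}. By (i) we have $\g_0=\h$. Invariance of the form gives $[u,v]=(u,v)\alpha$ for $u\in\g_{\ba}$ and $v\in\g_{-\ba}$.

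\begin{lem}\label{noghost}
Let $\bb=(\beta,\epsilon)$ be a charge with $\beta\neq0$, and let $X$ be an endomorphism of $V^{\bb}$ which commutes with the Virasoro algebra. Then $\tr(X\mid\g_{\bb})$ is the constant term of
$\eta^2\,\tr\bigl(Xq^{L_0-26/24}\mid V^{\bb}\bigr)$.
\end{lem}

\pf After applying an isometry of $\h$, we may assume that $\beta$ lies in a real hyperbolic plane. By (iii), $V^{\bb}$ is then the tensor product of a Fock space of this plane and a unitary Virasoro module of central charge $24$. The no-ghost and vanishing theorems (\cite{GT,FGZ}; see also \cite{Po}, Section~4.4) state that the relative BRST cohomology of such a module is concentrated in ghost number one, and that it is naturally isomorphic to $\g_{\bb}$. The relative complex is the weight zero part of the tensor product of $V^{\bb}$ with a ghost space of signed character $q^{-1}\prod_j(1-q^j)^2$. The Euler--Poincar\'e principle, applied to $X\otimes1$, gives the result. \qed

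\smallskip

Put
$$\mu=\sum_\epsilon\mu_\epsilon\fe_\epsilon,\qquad\mu_\epsilon=\eta^{2-d}\,\tr\bigl(q^{L_0-c/24}\mid W^\epsilon\bigr)=\sum_{n\geq-1}\mu_\epsilon[n]\,q^n.$$
By Theorem~\ref{zhu}, $\mu$ has weight $1-d/2$ and type $\rho_1$. Lemma~\ref{noghost} shows that $\dim\g_{\bb}=\mu_\epsilon[n]$ for $n=-\frac12(\beta,\beta)$.

\section{Symmetries of the Killing numbers}\label{symmetries}

Let $(\delta,\epsilon;m,l,n)$ be an exponent. Since $d\geq4$, there are linearly independent $\alpha$, $\beta\in\h$ which satisfy~(\ref{mln}). By Witt's theorem they are unique up to an isometry. The charges $\ba=(\alpha,\delta)$ and $\bb=(\beta,\epsilon)$ generate a lattice of charges, and their Killing number $\kappa(\ba,\bb)$ does not change if that lattice is enlarged. Hence it depends only on the exponent, and we can define
$$K:=\sum\kappa(\delta,\epsilon;m,l,n)\,p^my^lq^n\,\fe_{\delta,\epsilon}.$$

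\begin{lem}\label{sym}
The following hold.
\begin{itemize}\itemsep0em
\item[(a)] $\kappa(\ba,\bb)$ is symmetric in the three charges $\ba$, $\bb$ and $-\ba-\bb$. It vanishes unless $m$, $n$ and $m+l+n$ are all $\geq-1$.
\item[(b)] $\kappa(\ba,\bb)-\kappa(-\ba,\bb)=l\,\mu_\delta[m]\,\mu_\epsilon[n]$.
\end{itemize}
\end{lem}

\pf The trilinear form $\omega(u,v,x)=([u,v],x)$ is alternating. Choose bases $u_i$, $v_j$, $x_s$ of $\g_{\ba}$, $\g_{\bb}$, $\g_{-\ba-\bb}$, and denote the dual bases by upper indices. Then
$$\kappa(\ba,\bb)=-\sum_{i,j}\bigl([u_i,v_j],[u^i,v^j]\bigr)=-\sum_{i,j,s}\omega(u_i,v_j,x_s)\,\omega(u^i,v^j,x^s).$$
This is symmetric, and it vanishes if one of the three root spaces is zero. For (b), observe that $\sum_i[u^i,u_i]=-(\dim\g_{\ba})\,\alpha$, and that $-\alpha$ acts on $\g_{\bb}$ as the scalar $l$. \qed

\smallskip

Fix $\delta$, $\epsilon$, $m$ and $n$. By the lemma, the Killing number is $0$ for $l\ll0$ and equals $l\,\mu_\delta[m]\,\mu_\epsilon[n]$ for $l\gg0$. Thus $\sum_l\kappa\,y^l$ is a rational function of $y$ multiplied by a power of $y$. We may expand it at $y=e^t$, and we obtain
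\begin{equation}\label{doublepole}
\sum_l\kappa(\delta,\epsilon;m,l,n)\,y^l=\mu_\delta[m]\,\mu_\epsilon[n]\,t^{-2}+O(1).
\end{equation}
There is no term in $t^{-1}$, because $\sum_{l>0}le^{lt}$ is the derivative of $\sum_{l>0}e^{lt}=-t^{-1}+O(1)$.

\section{Two-point functions on the torus}\label{jacobi}

In this section we fix a charge $\ba=(\alpha,\delta)$ with $\alpha\neq0$. We put $m=-\frac12(\alpha,\alpha)$ and
$$w:=c/2-10=3-d/2.$$

\begin{prop}\label{jacobilike}
The expansion at $y=e^t$ of the series
$$\psi_{\delta,m}:=\sum_{\epsilon,\,l,\,n}\kappa(\delta,\epsilon;m,l,n)\,y^lq^n\,\fe_\epsilon$$
is Jacobi-like of weight $w$ and index $m$.
\end{prop}

We prepare the proof with two lemmas. Choose $u_i\in{\cal P}^{\ba}$ and $u^i\in{\cal P}^{-\ba}$ which represent dual bases of $\g_{\ba}$ and $\g_{-\ba}$. Call $\bb=(\beta,\epsilon)$ \emph{allowed} if $\beta\notin\C\alpha$ and $\ba$, $\bb$ generate a lattice of charges. For such $\bb$ set
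$$T_{\bb}(y,q):=\eta^2\sum_i\tr\bigl(Y(u^i,1)\,y\,Y(u_i,y)\,q^{L_0-26/24}\mid V^{\bb}\bigr).$$
The coefficient of each power of $q$ is a finite sum of matrix coefficients. By locality it lies in $\C[y^{\pm1},(1-y)^{-1}]$, expanded in $|y|<1$. We regard $l$ and $n$ as functions of $\beta\in\h$ by~(\ref{mln}).

\begin{lem}\label{poly}
The following hold.
\begin{itemize}\itemsep0em
\item[(a)] $\kappa(\ba,\bb)$ is the coefficient of $y^0q^0$ in $T_{\bb}$.
\item[(b)] For each $\epsilon$ there is a polynomial function $P_\epsilon$ on $\h$, with coefficients in
$$y^{(\delta,\epsilon)}q^{Q(\epsilon)}\,\C[y^{\pm1},(1-y)^{-1}]((q)),$$
such that $T_{\bb}=y^{-l}q^{-n}P_\epsilon(\beta)$ for every allowed $\bb=(\beta,\epsilon)$.
\end{itemize}
\end{lem}

\pf The coefficient of $y^0$ is the graded trace of $\sum_i(u^i)_0(u_i)_0$, multiplied by $\eta^2$. The zero mode of a primary vector of weight $1$ commutes with the Virasoro algebra, so (a) follows from Lemma~\ref{noghost}.

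For (b), identify all Fock spaces with $\pi_0$. On $\pi_\beta$, the operator $L_0$ is that of $\pi_0$ shifted by $-n$. The vertex operator of a vector in $\pi_\alpha$ is $y^{(\alpha,\beta)}$ times a normally ordered expression in which $\beta$ enters only through finitely many zero modes of the Heisenberg fields. It is thus polynomial in $\beta$ apart from the factor $y^{-l}$. The same applies to the operator of a vector in $\pi_{-\alpha}$ on $\pi_{\alpha+\beta}$, where the power factor is evaluated at $1$.

The remaining factors are intertwining operators $W^\epsilon\to W^{\delta+\epsilon}\to W^\epsilon$. Their product is unique up to a scalar, and the scalar is fixed by the leading term of the operator product expansion at $y=1$. For the highest weight vectors of $\pi_{\pm\alpha}$, the Heisenberg factor has leading term $(1-y)^{-(\alpha,\alpha)}$ times the identity. This does not involve $\beta$, so the scalar does not either.

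Hence $y^lq^nT_{\bb}$ is a polynomial in $\beta$. Its values at the allowed $\beta$ lie in the stated space. These $\beta$ are Zariski dense in $\h$, so its coefficients lie there too. \qed

\begin{lem}\label{anomaly}
Expand $P=\sum_\epsilon P_\epsilon\fe_\epsilon$ at $y=e^t$. Its coefficients are polynomials in $\beta$ with quasimodular coefficients of type $\rho_1$. If $\beta$ is given weight $1$ and $t$ weight $-1$, then $P$ is homogeneous of weight $w$. Moreover
\begin{equation}\label{heat}
\partial\bigl(e^{-lt}P\bigr)=-\tfrac12\nabla^2\bigl(e^{-lt}P\bigr),
\end{equation}
where $\nabla^2$ is the Laplace operator of $\h$.
\end{lem}

\pf Write $\sum_iY[u_i,t]u^i=\sum_jx_jt^j$. The vectors $u_i$ and $u^i$ are primary of weight $1$, so $x_j\in W\otimes\pi_0$ has $L[0]$-weight $j+2$. By locality and associativity,
$$T_{\bb}(e^t,q)=\eta^2\sum_jt^j\,\tr\bigl(o(x_j)q^{L_0-26/24}\mid W^\epsilon\otimes\pi_\beta\bigr).$$
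The traces over $\pi_\beta$ are given by Wick's formula~\cite{MT}. For $v=h_1[-r_1]\cdots h_s[-r_s]{\bf 1}$ it reads
$$\tr\bigl(o(v)q^{L_0-d/24}\mid\pi_\beta\bigr)=q^{-n}\eta^{-d}H_v(\beta),$$
where $H_v$ is a sum of products indexed by the partial matchings of $\{1,\ldots,s\}$. An unmatched $i$ contributes $(h_i,\beta)$ if $r_i=1$, and $0$ otherwise. A matched pair $\{i,j\}$ contributes a constant multiple of $(h_i,h_j)E_{r_i+r_j}$. This is zero for odd $r_i+r_j$, and it is $-(h_i,h_j)E_2/12$ for $r_i=r_j=1$.

Thus $H_v$ is homogeneous of weight $\sum r_i$. Applying $\partial$ removes a matched pair with $r_i=r_j=1$ and leaves the factor $-(h_i,h_j)$. Applying $-\frac12\nabla^2$ does the same to two unmatched indices. Hence $\partial H_v=-\frac12\nabla^2H_v$.

By Theorem~\ref{zhu}, the traces over the modules $W^\epsilon$, multiplied by $\eta^{2-d}=\eta^c/\eta^{24}$, are modular of type $\rho_1$. They are therefore killed by $\partial$. Since $q^nT_{\bb}=e^{-lt}P_\epsilon$, we obtain~(\ref{heat}). The coefficient of $t^j$ in $e^{-lt}P$ has weight $(j+2)+(1-d/2)=w+j$, and $lt$ has weight $0$. \qed

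\medskip

\noindent{\bf Proof of Proposition~\ref{jacobilike}:} We distinguish two cases.

\paragraph{Case 1.} $m\neq0$ or $\delta\neq0$. We first arrange that $P$ is a polynomial in $l$ and $n$. If $m\neq0$, the stabilizer $O(\alpha^\perp)$ of $\alpha$ is reductive. We can then choose the $u_i$ and $u^i$ in invariant complements of the radicals, so that $\sum u_i\otimes u^i$ is invariant. Then $P$ is an invariant polynomial, hence a polynomial in $(\alpha,\beta)$ and $(\beta,\beta)$. If $m=0$ and $\delta\neq0$, then $W^\delta$ has no vectors of weight $0$. So the $u_i$ and $u^i$ contain no Heisenberg oscillators, and $P$ is independent of $\beta$.

On polynomials in $l$ and $n$, the chain rule gives
$$-\tfrac12\nabla^2=n\partial_n^2+l\partial_n\partial_l+m\partial_l^2+\tfrac d2\,\partial_n.$$
Therefore (\ref{heat}) becomes
\begin{equation}\label{heat2}
\partial P=m(t-\partial_l)^2P+\bigl(n\partial_n+l\partial_l-lt+\tfrac d2\bigr)\partial_nP.
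\end{equation}
For a polynomial $G=\sum n^il^jG_{ij}(t,q)$ define
$$I(G):=\sum\vartheta^i\partial_t^jG_{ij}.$$
By Lemma~\ref{poly}, $\kappa(\ba,\bb)$ is the coefficient of $y^lq^n$ in $P_\epsilon(l,n)$. The operators $\vartheta$ and $\partial_t=y\,d/dy$ multiply this monomial by $n$ and $l$. Hence
$$\psi_{\delta,m}=I(P).$$
The map $I$ obeys three rules, where $G$ is homogeneous of weight $w$ in the last one:
\begin{align*}
I(lG)&=I(\partial_tG),\\
t\,I(G)&=I\bigl((t-\partial_l)G\bigr),\\
\partial I(G)&=I(\partial G)+I\bigl((w-2-n\partial_n-l\partial_l+t\partial_t)\,\partial_nG\bigr).
\end{align*}
The first is clear, and the second is the Leibniz rule. To check the third, take $G=n^il^jt^sF$ with $F$ quasimodular of weight $w-2i-j+s$. By~(\ref{sl2}),
$$\partial I(G)-I(\partial G)=i\,(w-1-i-j+s)\,I(n^{i-1}l^jt^sF),$$
which is the stated expression.

Now combine the second and third rules with~(\ref{heat2}). We find
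$$\partial I(P)-mt^2I(P)=I\bigl((w+\tfrac d2-2+t\partial_t-lt)\,\partial_nP\bigr).$$
The first rule gives $I(ltG)=I((1+t\partial_t)G)$. So the right-hand side equals $(w+\frac d2-3)\,I(\partial_nP)$, and this is zero.

\paragraph{Case 2.} $m=0$ and $\delta=0$. Choose an isotropic $\alpha'\in\h$ with $(\alpha,\alpha')=1$, and an orthonormal basis $h_1,\ldots,h_{d-2}$ of $\{\alpha,\alpha'\}^\perp$. We can take $u_i=h_i(-1)e^\alpha$ and $u^i=h_i(-1)e^{-\alpha}$. The oscillators in the direction $\alpha$ do not contribute to the trace, since $\alpha$ is orthogonal to itself and to the $h_i$. Therefore
$$P=\Bigl(\sum_i(h_i,\beta)^2+(d-2)\wp_0\Bigr)\mu,$$
where
$$\wp_0=\frac y{(1-y)^2}+\sum_{j\geq1}\frac{jq^j}{1-q^j}\,(y^j+y^{-j})=\frac{\phi_{0,1}}{12\,\phi_{-2,1}}-\frac{E_2}{12}.$$
We have $\sum_i(h_i,\beta)^2=-2n+2l\,(\alpha',\beta)$. As $\mu$ does not involve $y$, the term $2l\,(\alpha',\beta)\mu$ contributes nothing to the coefficient of $y^l$. It follows that $\psi_{0,0}=-2\vartheta\mu+(d-2)\wp_0\mu$. This has weight $w$, and
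$$\partial\psi_{0,0}=-2(1-\tfrac d2)\mu-(d-2)\mu=0.$$
The proposition is proved. \qed

\section{Siegel modularity}\label{siegel}

We now pass to the formal series
$$\Theta:=\chi_{10}\,K=\sum_m\Theta_m\,p^m.$$
The product is defined, because the coefficient of each $p^mq^n$ in $\chi_{10}$ is a Laurent polynomial in $y$. Only $m\geq0$ occurs in $\Theta$.

\begin{lem}\label{gl2}
The coefficients of $\Theta$ are invariant under $\GL$. They vanish unless $[m,l,n]$ is positive semi-definite.
\end{lem}

\pf The group $\GL$ is generated by the permutations of $\ba$, $\bb$, $-\ba-\bb$ together with the reflection $(\ba,\bb)\mapsto(-\ba,\bb)$. It fixes $\chi_{10}$. The permutations fix $K$ by Lemma~\ref{sym}~(a).

By Lemma~\ref{sym}~(b), the reflection changes the coefficient of $p^mq^n\fe_{\delta,\epsilon}$ in $K$ by a multiple of the doubly infinite series $\sum_{l\in(\delta,\epsilon)+\Z}l\,y^l$. This series is annihilated by $(1-y)^2$, and $(1-y)^2$ divides the coefficient of each $p^mq^n$ in $\chi_{10}$. So the reflection fixes $\Theta$ as well.

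Finally, a binary form which is not positive semi-definite is equivalent to one with $m<0$. \qed

\begin{lem}\label{converge}
$\Theta_m$ is a holomorphic Jacobi form of weight $c/2$, index $m$ and type $\rho_2$.
\end{lem}

\pf For fixed $\delta$, the series $\Theta_m$ is a finite sum of products of Fourier--Jacobi coefficients of $\chi_{10}$ with series $\psi_{\delta,m'}$. By Proposition~\ref{jacobilike} it is Jacobi-like of weight $c/2$ and index $m$. In particular, its Taylor coefficients in $t$ converge for $|q|<1$.

We claim that $\Theta_m$ itself converges. If $m=0$, then only $l=0$ occurs by Lemma~\ref{gl2}, and there is nothing to prove. Let $m>0$ and consider one component. Invariance under $\bb\mapsto\bb+|D|\,\ba$ shows that it is a finite sum
$$\sum_jh_j(q)\,\theta_j(\tau,z),\qquad\theta_j=\sum_{l\,\equiv\,j\bmod 2m|D|}q^{l^2/4m}y^l,$$
where the $h_j$ are formal power series in a root of $q$. For any given $\tau_0$, the functions $\theta_j(\tau_0,z)$ are linearly independent. Hence some square matrix formed from their Taylor coefficients is invertible at $\tau_0$. By Cramer's rule, each $h_j$ is a quotient of two series which converge in the unit disc, with a denominator that does not vanish at $\tau_0$. Since $\tau_0$ is arbitrary, $h_j$ is holomorphic in the disc. This proves the claim.

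The transformation law under $\SL$ now follows from the Jacobi-like property. The laws under translations follow from the congruences defining an exponent. The law under $z\mapsto z+\tau$ and holomorphy at the cusp follow from Lemma~\ref{gl2}. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{thmC}:} By the two lemmas and Theorem~\ref{BR}, $\Theta$ is a holomorphic Siegel modular form of weight $c/2$ and type $\rho_2$. Hence $K=\Theta/\chi_{10}$ has the stated weight, and its poles lie on the translates of $z=0$. Its principal part is given by~(\ref{doublepole}).

It remains to justify the example. Let $g\in{\rm Co}_0$ with $\Lambda^g\neq0$, and let $W=V_{\Lambda_g}^{\hat g}$ be the fixed-point algebra of a lift $\hat g$ of $g$. It is strongly rational and satisfies (ii) by \cite{La}; see also \cite{Moe}, Section~3. Its central charge is the rank of $\Lambda_g$, which is even because $\det g=1$. Its weight one space is zero, as $\Lambda_g$ has neither roots nor fixed vectors. Its irreducible modules are contained in sums of twisted and untwisted Fock spaces of a Euclidean space, with real momenta. These are unitary, and only the vacuum has weight $0$. This gives (iii). \qed

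\medskip

\noindent{\bf Proof of Theorem~\ref{thmA}:} Take $W=\C$, so that $D=0$ and $L$ is a lattice of charges. Then $\Theta$ has weight $0$ and is therefore constant. Both $K$ and $1/\chi_{10}$ have principal part $t^{-2}\eta(\sigma)^{-24}\eta(\tau)^{-24}$ along $z=0$, so the constant is $1$. \qed

\section{The poles of the second quantized twining genera}\label{poles}

From now on, $g\in M_{23}$ has squarefree order $N$ and $2k$ cycles. The eta product $\eta_g$ has weight $k$ on $\Gamma_0(N)$. Its character $\chi$ is the Legendre symbol modulo $N$ for $N=7$, $23$, and is trivial otherwise. Let $\Gamma=\Gamma_0^{(2)}(N)\subseteq\Sp$. We regard $\chi$ as a character of $\Gamma$ by evaluating it on the determinant of the lower right block.

The following is essentially known, cf.\ \cite{PVZ,WW}. We include a proof because we need the precise statement.

\begin{prop}\label{polesprop}
The function $F=1/\Phi_g$ is a meromorphic modular form of weight $2-k$ and character $\chi$ on $\Gamma$, and
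\begin{equation}\label{Fpole}
F=\frac1{t^2\,\eta_g(\sigma)\,\eta_g(\tau)}+O(1).
\end{equation}
Every polar divisor of $F$ has the form $\gamma\{z=0\}$ with $\gamma\in\Sp$. Such a divisor is polar if, and only if, $\gamma\in\Gamma\cdot(\SL\times\SL)$.
\end{prop}

We first describe $\Phi_g$ as a Borcherds product. The form $\phi_{g^s}$ depends only on the order of $g^s$, and it is modular on $\Gamma_0$ of that order. Hence there is a unique family of weak Jacobi forms $\phi_{a,j}$, indexed by $(a,j)\in(\Z/N\Z)^2$, such that $\phi_{0,j}=\phi_{g^j}$ and $\phi_{a,j}|\gamma=\phi_{(a,j)\gamma}$ for $\gamma\in\SL$. Put
$$\hat\phi_{a,b}:=\frac1N\sum_{j\bmod N}\ex(-bj/N)\,\phi_{a,j}.$$
The theta components of these functions form a modular form $\hat\phi$ of weight $-1/2$ for the Weil representation of the lattice $I\!I_{1,1}\oplus I\!I_{1,1}(N)\oplus\langle-2\rangle$. Its principal part is given by the coefficients of $q^sy$ with $0\leq s<1/4$.

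\begin{lem}\label{principal}
The coefficient of $q^0y$ in $\hat\phi_{0,0}$ is $2$. All other coefficients of the principal part of $\hat\phi$ are non-positive integers.
\end{lem}

\pf For $a=0$ this holds because $c_{g^j}(-1)=2$ for all $j$.

Let $a$ have order $N'>1$, and write $N=N'N''$. Every $j$ is uniquely of the form $j_0+ra$ with $N'\mid j_0$ and $r$ modulo $N'$. We have $\phi_{a,j}(\tau,z)=\phi_{a,j_0}(\tau+r,z)$, so the sum over $r$ only selects one class of powers of $q$ modulo $\Z$.

If $(a,j_0)$ has order $N$, then $\phi_{a,j_0}=\phi_g|\gamma$, where $\gamma\cdot{\rm diag}(N',1)$ is an Atkin--Lehner matrix ${\sf w}_{N'}$. Its principal part is therefore given by the coefficients of $q^i$, $0\leq i<N'/4$, in
\begin{equation}\label{AL}
\frac{e(g)}{12}+\frac1{N'}\,f_g|{\sf w}_{N'}.
\end{equation}
With $G_j=jE_2(j\tau)$, the forms $f_g$ are as follows (cf.~\cite{CD}):
$$\renewcommand{\arraystretch}{1.35}
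\begin{array}{c|l}
N&f_g\\ \hline
2,3,5,7&\frac{2N}{N^2-1}\,(G_N-G_1)\\
6&\frac1{12}\,(6G_6-3G_3-2G_2-G_1)\\
11&\frac{11}{60}\,(G_{11}-G_1)-\frac{22}5\,\eta_g\\
14&\frac1{72}\,(14G_{14}-7G_7-2G_2-5G_1)-\frac{14}3\,\eta_g\\
15&\frac1{96}\,(15G_{15}-5G_5-3G_3-7G_1)-\frac{15}4\,\eta_g\\
23&\frac{23}{12}+23q^3+23q^4+O(q^6)
\end{array}$$
For prime $N$ one has $f_g|{\sf w}_N=-f_g$. In general, ${\sf w}_{N'}$ replaces $G_j$ by $G_{jN'/(j,N')^2}$. For $N=14$ and $15$, the form $\eta_g$ has eigenvalue $-1$ under ${\sf w}_7$, ${\sf w}_{14}$ and under ${\sf w}_5$, ${\sf w}_{15}$, respectively. Its expansion begins $q-2q^2$ for $N=11$, $q-q^2-2q^3$ for $N=14$, and $q-q^2-q^3$ for $N=15$.

One finds that the constant term of~(\ref{AL}) always vanishes. This settles $N'=2$ and $3$. The other coefficients are listed in Table~\ref{table}.

\begin{table}[ht]\caption{The coefficients of $q^i$ in (\ref{AL}) for $1\leq i<N'/4$}\label{table}
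$$\begin{array}{rr|l@{\qquad\qquad}rr|l}
N&N'&\hbox{coefficients}&N&N'&\hbox{coefficients}\\ \hline
5&5&-2&14&14&0,\ -1,\ -2\\
6&6&-2&14&7&1\\
7&7&-1&15&15&0,\ -1,\ -1\\
11&11&0,\ -2&15&5&1\\
23&23&0,\ 0,\ -1,\ -1,\ 0&&&
\end{array}$$
\end{table}

If $N'=N$, only $j_0=0$ occurs and the table proves the assertion. There remain $(N,N')=(14,7)$ and $(15,5)$. Here $j_0=0$ contributes the entry $x$ of the table for an element of order $N'$, so $x=-1$ and $x=-2$, respectively. Each of the other $N''-1$ values of $j_0$ contributes $1$. The coefficient in $\hat\phi_{a,b}$ is thus $(x+N''-1)/N''=0$ or $(x-1)/N''=-1$. \qed

\medskip

\noindent{\bf Proof of Proposition~\ref{polesprop}:} The constant term of $\phi_{0,j}$ is $e(g^j)-4$. For $a\neq0$ there is no term $q^0y$ in $\phi_{a,j}$, so its constant term is its value at $z=0$. This is the number of letters fixed by both $g^a$ and $g^j$. In either case we have a virtual character in $j$, so the constant terms of $\hat\phi$ are integers. That of $\hat\phi_{0,0}$ is $2k-4$.

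We apply Theorem~13.3 of~\cite{Bo2} to $\hat\phi$ and obtain a meromorphic form of weight $k-2$. Consider its product expansion at the cusp given by an isotropic vector of $I\!I_{1,1}(N)$. It consists of the factors $1-\ex(b/N)\,p^my^lq^n$, raised to the coefficients of $\hat\phi_{0,b}$. The Weyl vector is determined by $\sum_b\hat\phi_{0,b}=\phi_1$, so it agrees with that of $\chi_{10}$. Thus the expansion is~(\ref{product}), up to a constant factor.

The vectors of the dual lattice correspond to the equations
\begin{equation}\label{humbert}
m\sigma+lz+n\tau-a\det Z+b/N=0,\qquad m,\,l,\,n,\,a,\,b\in\Z,
\end{equation}
of discriminant $l^2-4mn-4ab/N$. The class of such a vector is given by $l$ modulo $2$ and $(a,b)$ modulo $N$. The group $\Gamma$ acts on the lattice and multiplies $a$ and $b$ modulo $N$ by mutually inverse units. This preserves $\hat\phi$, because $\phi_{ua,uj}=\phi_{a,j}$ for a unit $u$. So $\Phi_g$ is modular on $\Gamma$ with some character.

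The product~(\ref{product}) is even in $z$ and symmetric in $p/y$, $q/y$, $y$. Hence it is invariant under $\GL$, and clearly also under translations. Evenness and the identities $\phi_{g^s}(\tau,0)=e(g^s)$ give~(\ref{Fpole}), which determines the character on $\Gamma_0(N)\times\Gamma_0(N)$. These subgroups generate $\Gamma$ (\cite{AI}, Lemma~6.2), so the character is $\chi$.

The order of $\Phi_g$ along a divisor~(\ref{humbert}) is a sum of coefficients of the principal part of $\hat\phi$, and there are no other zeros or poles. By Lemma~\ref{principal}, a polar divisor of $F$ therefore has an integral equation of discriminant $1$ with $N\mid a$. By Humbert's theorem it equals $\gamma\{z=0\}$ for some $\gamma\in\Sp$.

Write the symplectic form on $\Z^4=\Z^2\oplus\Z^2$ as $\omega_1+\omega_2$, and let $E$ be the Lagrangian sublattice whose reduction modulo $N$ has stabilizer $\Gamma$. The coefficient of $\det Z$ in the equation of $\gamma\{z=0\}$ is, up to sign, the value of $\omega_1$ on a basis of $\gamma^{-1}E$. If it is divisible by $N$, then $\gamma^{-1}E$ is isotropic for both $\omega_1$ and $\omega_2$ modulo each prime divisor of $N$. Its reduction is then a product of two lines. The group $\SL\times\SL$ permutes such products transitively, so $\gamma\in\Gamma\cdot(\SL\times\SL)$. The converse follows from~(\ref{Fpole}). \qed

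\section{The twisted Lie algebras}\label{twisted}

Let $W=V_{\Lambda_g}^{\hat g}$. It has central charge $c=24-2k$, so its series $K$ has weight $2-k$.

\begin{thm}[M\"oller \cite{Moe}]\label{moeller}
The quadratic space $D$ of $W$ is the negative of the discriminant form of $\Lambda^g\oplus I\!I_{1,1}(N)$. It has level $N$ and order $N^{k+2}$. Moreover
$$\mu=\sum_{\gamma\in\Gamma_0(N)\backslash\SL}\bigl(\eta_g^{-1}|_{-k}\gamma\bigr)\,\rho_1(\gamma)^{-1}\fe_0.$$
\end{thm}

The group $\Gamma$ acts on $\fe_{0,0}$ by the character $\chi$, as one sees on the generators used above. We can therefore form
\begin{equation}\label{liftdef}
\widetilde F:=\sum_{\gamma\in\Gamma\backslash\Sp}\bigl(F|_{2-k}\gamma\bigr)\,\rho_2(\gamma)^{-1}\fe_{0,0},
\end{equation}
a meromorphic Siegel modular form of weight $2-k$ and type $\rho_2$.

\begin{thm}\label{lift}
The difference $K-\widetilde F$ is holomorphic. It is zero for $N\leq7$ and constant for $N=11$, $14$, $15$.
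\end{thm}

\pf Both forms have their poles on the translates of $z=0$, so it suffices to compare them along $z=0$. By Proposition~\ref{polesprop}, the terms of~(\ref{liftdef}) with a pole there are indexed by the pairs $(\gamma_1,\gamma_2)\in(\Gamma_0(N)\backslash\SL)^2$. By~(\ref{Fpole}),
\begin{equation}\label{slashpole}
F|(\gamma_1,\gamma_2)=t^{-2}\,(\eta_g^{-1}|\gamma_1)(\sigma)\,(\eta_g^{-1}|\gamma_2)(\tau)+O(1).
\end{equation}
Theorem~\ref{moeller} now shows that $\widetilde F=t^{-2}\mu(\sigma)\otimes\mu(\tau)+O(1)$. By Theorem~\ref{thmC}, this is also the principal part of $K$. The last assertion holds because a holomorphic Siegel modular form vanishes in negative weight and is constant in weight $0$. \qed

\begin{lem}\label{fricke}
Let $J=(S,S)\in\SL\times\SL$. Then
$$(F|J)(Z)-(-1)^kN^{k-2}F(Z/N)$$
is a holomorphic modular form of weight $2-k$.
\end{lem}

\pf The involution $Z\mapsto-(NZ)^{-1}$ normalizes $\Gamma$, and it preserves $\chi$ and the divisor $z=0$. Hence $(F|J)(NZ)$ and $F(Z)$ are modular on $\Gamma$ with the same weight and character, and both have their poles on the $\Gamma$-orbit of $z=0$. We have $\eta_g^{-1}|S=i^kN^{k/2}\,\eta_g(\tau/N)^{-1}$. By~(\ref{slashpole}), the principal part of $(F|J)(NZ)$ along $z=0$ is $(-1)^kN^{k-2}$ times that of $F(Z)$. \qed

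\medskip

\noindent{\bf Proof of Theorem~\ref{thmB}:} Let $L$ be as in the introduction and identify $\h$ with $L\otimes\C$. An anti-isometry $L^*/L\to D$ turns $L^*$ into a lattice of charges. By definition, $\g(g,L)$ is its Lie algebra of physical states, with the invariant form divided by $N$. This rescaling multiplies the inner products of roots and the Killing numbers by $N$. The root lattice becomes $R=L^*(N)$, and $R/NR^*=L^*/L$. In the normalization of Section~\ref{symmetries}, we thus have to prove
\begin{equation}\label{goal}
\kappa(\delta,\epsilon;m,l,n)=\frac1N\,A_g(Nm,Nl,Nn)
\end{equation}
whenever $\delta$ and $\epsilon$ generate a subgroup $(\Z/N\Z)^2$ of $D$.

In each of the cases (a)--(c), the relevant Fourier coefficient of every holomorphic form of weight $2-k$ vanishes. For (c) this is the Koecher principle. So we may ignore the holomorphic forms in Theorem~\ref{lift} and Lemma~\ref{fricke}, and it remains to compute the $(\delta,\epsilon)$-component of $\widetilde F$.

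Suppose that the lower left block of $\gamma$ is singular modulo a prime $\nu\mid N$. Let $\Pi\subseteq{\rm Sp}_4({\bf F}_\nu)$ be the Siegel parabolic subgroup. By the Bruhat decomposition, $\gamma^{-1}$ lies modulo $\nu$ in $\Pi$ or in $\Pi\,(S,1)\,\Pi$. The formulas for $\rho_2$ then show that $\rho_2(\gamma)^{-1}\fe_{0,0}$ is supported on pairs whose $\nu$-parts are linearly dependent. Such a coset does not contribute.

The other cosets are represented by the $N^3$ elements $J\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$, where $B$ runs over the symmetric matrices modulo $N$. Every component of $\rho_2(J)^{-1}\fe_{0,0}$ equals $\ex(c/4)/|D|=(-1)^kN^{-k-2}$. The sum over $B$ gives $N^3$ times those terms of $F|J$ for which $(\delta,\epsilon;m,l,n)$ is an exponent. By Lemma~\ref{fricke}, the coefficient we seek is
$$N^3\cdot(-1)^kN^{-k-2}\cdot(-1)^kN^{k-2}\,A_g(Nm,Nl,Nn).$$
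This is~(\ref{goal}). \qed

\medskip

\noindent{\bf Remark:} Let $N\leq7$. By Nikulin's results~\cite{Ni}, we can choose $L$ of signature $(2k-3,5)$. The discriminant group of $R$ has $k$ generators and $k\geq3$, so $R$ has $I\!I_{2,2}$ as an orthogonal summand (loc.\ cit.). Every even binary form embeds primitively into $I\!I_{2,2}$, and a basis of the image is a generic pair. Hence all coefficients of $1/\Phi_g$ are Killing numbers of the one Lie algebra $\g(g,L)$.

\section{Connections with hyperk\"ahler manifolds}

Let $X$ be a K3 surface, in which case we put $r=1$, or a hyperk\"ahler manifold of type $K3^{[r]}$. We write $\chi_{-y}(g;q,{\cal L}X)$ for the equivariant elliptic genus of a symplectic automorphism $g$, as in~\cite{HM}. It is known to be the coefficient of $p^r$ in $p\,\eta_g\,\phi_{-2,1}/\Phi_g$ in the following cases:
\begin{itemize}\itemsep0em
\item $g=1$ and $r$ is arbitrary \cite{BL};
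\item $r=1$ and $g$ has order $2$, $3$, $5$, $6$ or $7$ \cite{CH};
\item $r=2$, and $g$ belongs to a class of $M_{23}$ of order $3$, $5$, $7$ or $11$ (\cite{HM}, Theorem~9.3).
\end{itemize}
Together with Theorems~\ref{thmA} and~\ref{thmB} this gives:

\begin{cor}
Let $X$ and $g$ be as in one of these cases, and let $\alpha$, $\beta$ be a generic pair for $\g(g,L)$ with $(\alpha,\alpha)=2-2r$. Then $\kappa(\alpha,\beta)$ is the coefficient of $y^{-(\alpha,\beta)}q^{-(\beta,\beta)/2}$ in
$$\frac{\chi_{-y}(g;q,{\cal L}X)}{\eta_g\,\phi_{-2,1}},$$
expanded in the region $|q|<|y|<1$. \qed
\end{cor}

The symmetry of $\Phi_g$ in $p$ and $q$ exchanges the dimension of $X$ with the degree of the loop space expansion. On the side of the Lie algebra it is the antisymmetry of the bracket. The double pole at $z=0$ is the Jacobi identity.

\medskip

\noindent{\bf Remark:} The triple $(0,0,0)$ allows a check by hand. Expanding $\phi_g/(\eta_g\phi_{-2,1})$ shows that $A_g(0,0,0)$ is the coefficient of $q$ in $f_g$. For $N=2$ this is $32$. In that case $W=V_{\sqrt2E_8}^+$, and $D$ contains an isotropic four-group for which the extension of $W$ is a lattice vertex operator algebra with root system $A_1^8$. Each copy of $\mathfrak{sl}_2$ has an orthonormal basis $x_1$, $x_2$, $x_3$ with one vector in each of the three non-trivial $W$-modules, and $(\ad x_1)^2x_2=2x_2$. The Killing number is therefore $8\cdot2=16$. After the rescaling by $N$ we obtain $32$, as required.

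\end{document}
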